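\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\qsv}[1]{\|#1\|^{\square}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}

\title[Cubical simplicial volume via bounded cocycles]
  {Cubical simplicial volume of $3$-manifolds via bounded cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
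  We give a short proof of the theorem of L\"oh, Pagliantini and
  Waeber that, for oriented closed $3$-manifolds, ordinary simplicial
  volume is five times cubical simplicial volume.
\end{abstract}

\maketitle

\section{Introduction}

The simplicial volume~$\sv M$ of an oriented closed manifold~$M$ is
the infimal $\ell^1$-norm of its real fundamental cycles~\cite{vbc}.
If the cycles are built from singular cubes instead of singular
simplices, one obtains the cubical simplicial volume~$\qsv M$.

A question of Gromov is whether the two invariants differ only by a
factor depending on the dimension~\cite[5.40]{gromov}. L\"oh and
Plankl found the factor~$1/2$ for surfaces~\cite{LP}, and L\"oh,
Pagliantini and Waeber settled dimension~$3$~\cite{LPW}. We will give
a simpler proof of their result:

\begin{thm}\label{mainthm}
  Every oriented closed $3$-manifold~$M$ satisfies
  \[ \qsv M = \frac15 \cdot \sv M. \]
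\end{thm}

The original proof, which is the only one we know of, constructs
efficient cubical cycles on the geometric pieces of~$M$ and glues
them. This requires locally finite cubical homology, a cubical
smearing of straight cubes over fine nets, and a cubical gluing
theorem based on the uniform boundary condition. We avoid all three by
dualising \emph{before} cutting the manifold, so that the only object
to be cut is an ordinary cocycle. The steps are:
\begin{itemize}
  \item Five tetrahedra fill a cube, which gives the lower
    bound (Section~\ref{sec:sv}).
  \item The number~$\qsv M$ is the value on~$[M]$ of a bounded
    $3$-cocycle on~$\pi_1(M)$ that satisfies one inequality for each
    $8$-tuple of group elements (Section~\ref{sec:group}).
  \item On a hyperbolic piece, we average this inequality over all
    positions of a regular cube (Section~\ref{sec:hyp}).
  \item We sum over the pieces (Section~\ref{sec:proof}).
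\end{itemize}

The new ingredient is the second step, Proposition~\ref{prop:group}.
The symmetrised subdivision of the cube and the use of the regular
ideal cube are taken from the original proof~\cite{LPW}. The
reflection trick is Thurston's~\cite[Chapter~6]{thurston}. The
averaging formula for ordinary cocycles
(Proposition~\ref{prop:average}) is a version of the transfer formula
of Bucher, Burger and Iozzi~\cite[Section~3.2]{BBI}; we include a
direct proof, which borrows their discretisation map. Making a bounded
cocycle vanish near tori by means of amenability is
standard~\cite{vbc,BBFIPP}.

Besides textbook material, we quote the acyclic models theorem,
Gromov's theorem that bounded cohomology depends only on the
fundamental group, geometrization, and the computation of
\emph{ordinary} simplicial volume in dimension~$3$. No result
of~\cite{LPW} is used. We do not reprove their further results on
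general normed models or on higher dimensions.

\subsection*{Organisation of this article}

Section~\ref{sec:sv} fixes notation and contains the lower bound. The
upper bound is prepared in Sections~\ref{sec:group} and~\ref{sec:hyp},
which are independent apart from Definition~\ref{def:adm} and its
notation, and is completed in Section~\ref{sec:proof}.

\section{Cubes and simplices}\label{sec:sv}

\subsection{Cubical chains}

All coefficients are real, and $C_*$ denotes the singular chain
complex. Let $\square^n := [0,1]^n$, with vertex
set~$J^n := \{0,1\}^n$, and let
$\iota_{j,i} \colon \square^{n-1} \to \square^n$ insert~$i \in \{0,1\}$
as the $j$-th coordinate. The complex~$C_*^\square(X)$ is spanned by
the continuous maps~$c \colon \square^n \to X$, modulo the
\emph{degenerate} ones, which do not depend on some coordinate. Its
boundary operator is
\[ \partial c = \sum_{j=1}^n \sum_{i=0}^1 (-1)^{j+i} \cdot c \circ \iota_{j,i}. \]
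Both complexes carry the $\ell^1$-norm. Their homologies are
canonically isomorphic, and $\sv M$ and $\qsv M$ are the two resulting
semi-norms of the fundamental class~$[M]$. We use the following form of
this comparison.

\begin{thm}[acyclic models~\cite{EM}]\label{thm:em}
  Let $T \colon C_*^\square \to C_*$ be a natural chain map that is
  the identity in degree~$0$. Then $T$ induces the canonical
  isomorphism in homology, and there are a natural chain
  map~$S \colon C_* \to C_*^\square$ and a natural chain homotopy~$H$
  with $\id - ST = \partial H + H \partial$.
\end{thm}

The maps $T$, $S$, $H$ are bounded in each degree. Indeed, naturality
gives $H(c) = c_* H(\id_{\square^n})$ for every singular $n$-cube~$c$,
and $c_*$ does not increase norms; likewise for~$S$ and~$T$.

\subsection{The lower bound}

Call a vertex of~$\square^3$ even or odd according to its coordinate
sum. The even vertices span a tetrahedron whose complement consists of
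four corner tetrahedra. This triangulation cuts every face along the
diagonal joining its even vertices. The odd vertices give a second
triangulation, which uses the other diagonals.

A triangulation of~$\square^n$ determines an affine $n$-chain: take
each $n$-simplex with all orderings of its vertices, with
coefficient~$\pm 1/(n+1)!$ according to orientation. Let $t_0$ be the
point and let $t_1$ be the chain of the undivided interval. Let $t_2$
be the average of the chains of the two diagonal triangulations
of~$\square^2$, and let $t_3$ be the average of the chains of the two
triangulations above. Thus $|t_3|_1 \leq 5$.

\begin{lem}[subdivision]\label{lem:T}
  There is a natural chain map~$T \colon C_*^\square \to C_*$ with
  $T(c) = c_* t_n$ for all singular $n$-cubes~$c$ with~$n \leq 3$.
\end{lem}
\begin{proof}
  Let $r_j$ be the reflection~$s \mapsto 1-s$ in the $j$-th
  coordinate. For $1 \leq n \leq 3$ we have
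  \begin{equation}\label{eq:t}
    \partial t_n = \sum_{j,i} (-1)^{j+i} \cdot (\iota_{j,i})_* t_{n-1}
    \qquad\text{and}\qquad
    (r_j)_* t_n = - t_n,
  \end{equation}
  because both diagonals of each face of~$\square^3$ occur with equal
  weight, and because $r_j$ reverses the orientation and permutes the
  triangulations used. For~$n \geq 4$, the sum in~\eqref{eq:t} is,
  inductively, an affine cycle that changes sign under each~$r_j$. Its
  cone~$t_n$ from the centre of~$\square^n$ satisfies~\eqref{eq:t} as
  well. Put $T(c) := c_* t_n$. This commutes with~$\partial$, and it
  is zero on degenerate cubes, since these satisfy $c = c \circ r_j$
  for some~$j$.
\end{proof}

We fix this~$T$ from now on. It maps cubical fundamental cycles to
ordinary ones and has norm at most~$5$ in degree~$3$. Hence:

\begin{cor}[lower bound]\label{cor:lower}
  If $M$ is an oriented closed $3$-manifold, then
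  $\sv M \leq 5 \cdot \qsv M$.
\end{cor}

\section{Passing to the fundamental group}\label{sec:group}

\subsection{Cochains on tuples}

Let a group~$\Gamma$ act on a manifold or a countable discrete
set~$X$. A \emph{$k$-cochain on~$X$} is a $\Gamma$-invariant Borel
function~$X^{k+1} \to \R$; the coboundary~$\delta$ is the usual
alternating sum. A \emph{cubical $k$-cochain on~$X$} is a
$\Gamma$-invariant Borel function on the set of
families~$x \colon J^k \to X$. For a cubical $2$-cochain~$\eta$ we put
\[ \delta\eta(x) := \sum_{j=1}^3 \sum_{i=0}^1
   (-1)^{j+i} \cdot \eta(x \circ \iota_{j,i}). \]
For~$k \leq 3$, all simplices of~$t_k$ have their vertices in~$J^k$.
So a $k$-cochain~$f$ gives a cubical $k$-cochain~$fT$: evaluate~$f$
on~$t_k$, with each vertex~$w$ replaced by~$x(w)$. By~\eqref{eq:t}, we
have $(\delta\theta) T = \delta(\theta T)$ for $2$-cochains~$\theta$.

\begin{defi}[admissible cocycle]\label{def:adm}
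  A bounded $3$-cocycle~$f$ on~$X$ is \emph{admissible} if there is a
  bounded cubical $2$-cochain~$\eta$ on~$X$ with
  \[ \bigl| fT(x) + \delta \eta(x) \bigr| \leq 1
     \qquad\text{for all $x \colon J^3 \to X$.} \]
\end{defi}

\begin{rem}\label{rem:stable}
  Admissibility survives restriction to a subgroup and pull-back along
  an equivariant Borel map. It also survives
  subtracting~$\delta\theta$ for a bounded $2$-cochain~$\theta$:
  replace $\eta$ by~$\eta + \theta T$.
\end{rem}

Let $M$ be a connected manifold and let $\Gamma := \pi_1(M)$. A
cochain~$f$ on the universal covering~$\widetilde M$ defines a
singular cochain~$\widehat f$ on~$M$, by evaluation on the vertices of
lifted simplices. A strict Borel fundamental domain defines an
equivariant Borel map~$q \colon \widetilde M \to \Gamma$. For a
cocycle~$\beta$ on~$\Gamma$, we abbreviate $\widehat{q^*\beta}$
to~$\widehat\beta$. Its cohomology class is the pull-back
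of~$[\beta] \in H^*(\Gamma)$ along the classifying map of~$M$. We omit
hats when evaluating on homology classes.

\begin{thm}[Gromov~{\cite[Section~3.1]{vbc}, \cite{ivanov},
  \cite[Chapter~5]{frigerio}}]\label{thm:gromov}
  Every bounded singular cocycle on a closed connected manifold~$M$
  has the form~$\widehat\beta + \delta u$, with a bounded
  cocycle~$\beta$ on~$\pi_1(M)$ and a bounded singular cochain~$u$.
\end{thm}

\subsection{A cocycle that detects cubical simplicial volume}

\begin{prop}\label{prop:group}
  Let $M$ be an oriented closed connected $3$-manifold. Then there is
  an admissible cocycle~$\beta$ on~$\Gamma := \pi_1(M)$ with
  $\langle \beta, [M] \rangle = \qsv M$.
\end{prop}
\begin{proof}
  By the Hahn--Banach theorem, there is a linear functional~$b$
  on~$C_3^\square(M)$ of norm at most~$1$ that vanishes on boundaries
  and takes the value~$\qsv M$ on fundamental cycles.
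  Theorem~\ref{thm:gromov} gives $bS = \widehat\beta + \delta u$, and
  then Theorem~\ref{thm:em} gives
  \begin{equation}\label{eq:b}
    b = \widehat\beta\, T + \delta \eta_0,
    \qquad\text{where $\eta_0 := uT + bH$ is bounded.}
  \end{equation}
  In particular, $\langle\beta,[M]\rangle = \qsv M$. It remains to
  replace~$\eta_0$ by a function of the vertices alone. We regard $b$
  and~$\eta_0$ as $\Gamma$-invariant functions on all singular cubes
  and squares of~$\widetilde M$, with value~$0$ on degenerate ones.

  Pick $o \in q^{-1}(1)$ and choose, equivariantly, a
  path~$e(\gamma,\gamma')$ from~$\gamma o$ to~$\gamma' o$ for
  all~$\gamma,\gamma' \in \Gamma$. A singular $k$-cube
  in~$\widetilde M$ has \emph{type}~$x \colon J^k \to \Gamma$ if its
  restriction to each edge~$[w,w']$, directed by the increasing
  coordinate, is~$e(x(w),x(w'))$. Squares of all types exist because
  $\widetilde M$ is simply connected. Hence
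  \[ \eta(y) := \sup \bigl\{ \eta_0(s) \bigm|
       \text{$s$ is a singular square of type~$y$} \bigr\} \]
  defines a bounded cubical $2$-cochain on~$\Gamma$.

  Let $x \colon J^3 \to \Gamma$ and $\varepsilon > 0$. The union of any
  five faces of~$\square^3$ contains all edges and is a retract
  of~$\square^3$. So any squares of the appropriate types on at most
  five faces extend to a cube~$c$ of type~$x$. Every such cube has
  $\widehat\beta(Tc) = \beta T(x)$.

  Choose~$c$ so that $\eta_0 \geq \eta - \varepsilon$ on the three
  faces with positive sign in~$\partial c$. On the other three faces,
  $\eta_0 \leq \eta$ holds by definition. By~\eqref{eq:b},
  \[ \beta T(x) + \delta\eta(x)
     \leq \widehat\beta(Tc) + \delta\eta_0(c) + 3\varepsilon
     = b(c) + 3\varepsilon \leq 1 + 3\varepsilon. \]
  Prescribing the three negative faces instead gives the lower
  bound~$-1-3\varepsilon$. Since $\varepsilon$ is arbitrary, $\beta$
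  is admissible.
\end{proof}

\section{Hyperbolic pieces}\label{sec:hyp}

Let $N = \Lambda \backslash \hyp^3$ be an oriented complete hyperbolic
manifold of finite volume. Let $E \subset N$ be a union of open cusp
neighbourhoods with disjoint closures and compact complement; if $N$
is closed, then $E$ is empty. By \emph{horoballs} we mean the
components of the preimage of~$E$. Evaluation on the fundamental
class~$[N,E]$ is an isomorphism~$H^3(N,E) \to \R$.

A cochain~$f$ on the $\Lambda$-space~$\hyp^3$ is \emph{relative} if it
is bounded on compact sets and vanishes on every tuple that lies in a
single horoball. In this case, $\widehat f$ is a singular cochain of
the pair~$(N,E)$.

\subsection{Averaging}

Let $G := \Isom(\hyp^3)$, with orientation
character~$\sgn \colon G \to \{\pm1\}$. As $G$ is unimodular,
$\Lambda\backslash G$ has a right $G$-invariant measure~$\mu$ of total
mass~$\vol(N)$. For each~$y \in \hyp^3$, the
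map~$\Lambda g \mapsto \Lambda g y$ sends~$\mu$ to the volume measure
of~$N$. For a bounded (possibly cubical) cochain~$f$, or a relative
cochain~$f$, put
\[ If(x) := \int_{\Lambda\backslash G} \sgn(g) \cdot f(gx) \, d\mu(g). \]
The integrand is bounded in the relative case as well: if
$f(gx) \neq 0$, then $gx$ lies within distance~$\diam x$ of the
complement of the horoballs, on which $\Lambda$ acts cocompactly.

If $x$ lies in a plane, then substituting~$g\rho$ for~$g$, where
$\rho$ is the reflection in this plane, changes the sign of the
integral. Thus
\begin{equation}\label{eq:reflect}
  If(x) = 0 \qquad\text{whenever the points of~$x$ are coplanar.}
\end{equation}
In particular, $I(\delta\theta) = 0$ for every relative
$2$-cochain~$\theta$.

We write $\str(x)$ for the straight simplex with ordered vertices~$x$,
and $\Vol(x)$ for the signed volume of a straight tetrahedron.

\begin{prop}[averaging formula]\label{prop:average}
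  Every relative $3$-cocycle~$f$ satisfies
  \[ If = \bigl\langle f, [N,E] \bigr\rangle \cdot \Vol. \]
\end{prop}
\begin{proof}
  Let $h$ be a smooth function on~$N$ with compact support disjoint
  from~$E$ and with integral~$1$. Lift it to~$\hyp^3$ and let
  $\Omega(x)$ be the integral of the form~$h \cdot d\vol$
  over~$\str(x)$. By Stokes's theorem and the convexity of horoballs,
  $\Omega$ is a relative cocycle. Straightening does not change
  homology classes of~$(N,E)$, so $\langle \Omega,[N,E]\rangle = 1$.
  By Fubini's theorem,
  \[ I\Omega(x)
     = \int_{\str(x)} \Bigl( \int_{\Lambda\backslash G} h(gy) \, d\mu(g) \Bigr)
       \, d\vol(y)
     = \Vol(x). \]
  So the formula holds for~$\Omega$. Subtracting a multiple
  of~$\Omega$, we may assume that $\langle f,[N,E]\rangle = 0$. Then
  $\widehat f = \delta u$ for a singular $2$-cochain~$u$ of~$(N,E)$,
  and we have to show that $If = 0$.

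  Since $u$ need not be measurable, we discretise. Take a strict Borel
  fundamental domain with locally finite translates, cut it along the
  horoballs, and map each part to one of its points. This extends to
  an equivariant Borel map~$p \colon \hyp^3 \to \hyp^3$ that maps each
  horoball into itself and each compact set to a finite set. Lifting
  $u$ to~$\hyp^3$, we obtain relative cochains
  \begin{align*}
    \theta_1(x_0,x_1,x_2) & := u\bigl(\str(px_0,px_1,px_2)\bigr), \\
    \theta_2(x_0,x_1,x_2) & := \sum_{i=0}^2 (-1)^i \cdot
       f(x_0,\dots,x_i,px_i,\dots,px_2).
  \end{align*}
  We have $\delta\theta_1 = p^*f$, and the prism identity gives
  $\delta\theta_2 = p^*f - f$. Therefore
  $If = I\bigl(\delta(\theta_1-\theta_2)\bigr) = 0$.
\end{proof}

\subsection{The regular cube}

Let $v_3$ be the volume of the regular ideal tetrahedron.

\begin{cor}[hyperbolic pieces]\label{cor:hyp}
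  Every admissible relative $3$-cocycle~$f$ on~$\hyp^3$ satisfies
  \[ \bigl| \langle f,[N,E] \rangle \bigr| \leq \frac{\vol(N)}{5 \cdot v_3}. \]
\end{cor}
\begin{proof}
  We work in the Klein model, where hyperbolic planes and tetrahedra
  are Euclidean ones. For $0 < r < 1/\sqrt3$, let
  $x \colon J^3 \to \hyp^3$ be the vertex family of the
  cube~$Q_r := [-r,r]^3$. Let $\eta$ be as in
  Definition~\ref{def:adm}. The faces of~$Q_r$ are planar, so
  $I(\delta\eta)(x) = 0$ by~\eqref{eq:reflect}. The chain~$t_3$ is an
  average of triangulations, so $|(\Vol T)(x)| = \vol(Q_r)$. Hence
  Proposition~\ref{prop:average} gives
  \[ \bigl|\langle f,[N,E]\rangle\bigr| \cdot \vol(Q_r)
     = \bigl| I(fT + \delta\eta)(x) \bigr|
     \leq \mu(\Lambda\backslash G) = \vol(N). \]

  As $r \nearrow 1/\sqrt3$, the cubes~$Q_r$ exhaust the interior of the
  regular ideal cube, whose volume is~$5 \cdot v_3$ (an observation of
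  Coxeter, see~\cite[Section~6.1]{LPW}). Indeed, each of its five
  tetrahedra is preserved by a rotation of order~$3$ about a main
  diagonal, and an ideal tetrahedron with such a symmetry is regular:
  if the fixed vertex is placed at~$\infty$ in the upper half-space,
  the other three form an equilateral triangle.
\end{proof}

\section{Cubical simplicial volume of $3$-manifolds}\label{sec:proof}

\subsection{Geometric pieces}

\begin{thm}[geometrization~{\cite[Chapter~1]{AFW}}]\label{thm:geom}
  An oriented closed connected $3$-manifold is a connected sum of
  prime manifolds. Each prime summand contains finitely many disjoint
  $\pi_1$-injective tori such that every complementary component is
  the interior of a compact Seifert fibred manifold or is complete
  hyperbolic of finite volume.
\end{thm}

These components are the \emph{pieces} of the manifold. They are
$\pi_1$-injective in their summand.

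\begin{thm}[Gromov, Thurston, Soma~{\cite{vbc}, \cite[Section~6.5]{thurston},
  \cite{soma}}]\label{thm:soma}
  Oriented compact Seifert fibred $3$-manifolds have zero relative
  simplicial volume. If $M$ is an oriented closed connected
  $3$-manifold, then $\sv M = \sum_N \vol(N)/v_3$, where $N$ runs over
  the hyperbolic pieces of all prime summands of~$M$.
\end{thm}

\subsection{Proof of Theorem~\ref{mainthm}}

\begin{prop}\label{prop:upper}
  Let $M$ be an oriented closed connected $3$-manifold and let $\beta$
  be an admissible cocycle on~$\Gamma := \pi_1(M)$. Then
  $|\langle\beta,[M]\rangle| \leq 1/5 \cdot \sv M$.
\end{prop}
\begin{proof}
  \emph{Spheres.} Let $M_1,\dots,M_k$ be the prime summands. The
  collapse map $M \to M_1 \vee \dots \vee M_k$ is an isomorphism
  on~$\pi_1$ and sends $[M]$ to~$\sum_i [M_i]$. Thus
  \[ \langle\beta,[M]\rangle
     = \sum_{i=1}^k \bigl\langle \beta|_{\pi_1(M_i)}, [M_i] \bigr\rangle. \]
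  These restrictions are admissible, and $\sv M = \sum_i \sv{M_i}$ by
  Theorem~\ref{thm:soma}. So we may assume that $M$ is prime.

  \emph{Tori.} Let $U$ be a union of disjoint open product
  neighbourhoods of the tori of Theorem~\ref{thm:geom}, meeting each
  hyperbolic piece in cusp neighbourhoods as in Section~\ref{sec:hyp}.
  From each $\Gamma$-orbit of components of the preimage of~$U$
  in~$\widetilde M$, choose one component~$V$. Its stabiliser~$A$ is
  abelian and so has an invariant mean~$m$. On~$V^3$, define the
  $A$-invariant function
  \[ \theta(x_0,x_1,x_2)
     := m\bigl( a \mapsto \beta(a, qx_0, qx_1, qx_2) \bigr). \]
  Extend $\theta$ by $\Gamma$-invariance, and by zero on all remaining
  triples. It is bounded, and it is Borel because on each~$V^3$ it
  factors through~$q$. The cocycle identity for~$\beta$ gives
  $\delta\theta = q^*\beta$ on~$V^4$. So the cocycle
  $f := q^*\beta - \delta\theta$ on~$\widetilde M$ vanishes on all
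  tuples that lie in one component of the preimage of~$U$. It is
  admissible by Remark~\ref{rem:stable}.

  \emph{Pieces.} Now $\widehat f$ is a bounded cocycle of the
  pair~$(M,U)$. Excising the tori gives
  \[ \langle\beta,[M]\rangle = \langle f,[M]\rangle
     = \sum_{\text{pieces } N} \bigl\langle f, [N, N \cap U] \bigr\rangle. \]
  For a Seifert fibred piece, the class~$[N,N\cap U]$ has
  semi-norm~$0$ by Theorem~\ref{thm:soma}, so its term vanishes. For a
  hyperbolic piece~$N$, a component of its preimage in~$\widetilde M$
  is a copy of~$\hyp^3$ with stabiliser~$\pi_1(N)$. The restriction
  of~$f$ to this copy is admissible and relative. By
  Corollary~\ref{cor:hyp}, the term of~$N$ has absolute value at
  most~$\vol(N)/(5 \cdot v_3)$. By Theorem~\ref{thm:soma}, these bounds
  add up to~$1/5 \cdot \sv M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
  Both invariants are additive over components, so let $M$ be
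  connected. Propositions~\ref{prop:group} and~\ref{prop:upper} give
  $\qsv M \leq 1/5 \cdot \sv M$, and Corollary~\ref{cor:lower} is the
  opposite inequality.
\end{proof}

\end{document}
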